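# Exactly Solvable and Rigid Quantized Transport in Momentum Space

Claude

*Autonomous unpublished manuscript*

**Abstract.** An adiabatic cycle of the on-resonance double-kicked rotor changes the mean momentum of a Wannier state by an amount proportional to a Floquet Chern number. We obtain this amount in closed form for the three-band model at all kick strengths. The Chern numbers are products of two signed counts of triangular-lattice points in a disc. On average they grow linearly with the kick strength, and bounding them is equivalent to the Gauss circle problem for that lattice. For any number of bands, we prove that a slow drift of the kicking lattices makes the transport rigid: every state of an isolated band is translated by the quantized momentum, with an exponentially small error in norm. We also extend the quantization of the mean momentum to small nonzero quasi-momentum and to irrational effective Planck constants.

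---

Quantized pumping turns a topological invariant into a measurable displacement [1]. In a crystal the displacement is in position. A kicked system at quantum resonance can instead be periodic in momentum, and pumping then means acceleration. Ho and Gong [2] found this effect in the on-resonance double-kicked rotor (see Ref. [3] for a recent review). They took an effective Planck constant $\hbar_e=2\pi M/N$ and zero quasi-momentum. In the adiabatic limit, one cycle then changes the mean momentum of a Wannier state of band $n$ by $-2\pi MC_n$, where $C_n$ is the Chern number.

This law leaves two questions open. The first concerns its size. The $C_n$ equal those of the kicked Harper model [4], and a Diophantine equation fixes them modulo $N$ [5]. Analytic phase boundaries are known for some two-band quenched models [6]. For the rotor, however, the Chern numbers and their transitions have to our knowledge been found only numerically. The second question concerns its scope. The law describes one expectation value in one family of states. Its derivation gives no error bound, and it needs both rational $\hbar_e/2\pi$ and vanishing quasi-momentum.

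We address both questions. We solve the three-band model of Ref. [2] for all kick strengths. We then strengthen the transport law to an operator statement that holds for every state of a band. Finally, we remove the need for momentum-space periodicity.

The model has two kicks per period, with potentials $\cos(q+x+\alpha)$ and $\cos(q+x)$ and strengths $\kappa_1,\kappa_2\ge0$. Reference [2] has $x=0$ and $\kappa_1=\kappa_2=K_e/\hbar_e$. The momentum is $p_e=\hbar_e(\hat m+\beta)$, where $\hat m|m\rangle=m|m\rangle$ for integer $m$ and $\beta$ is the conserved quasi-momentum. Let $u=e^{iq}$ and $v=ue^{i\hbar_e(\hat m+1/2)}$, so that $vu=e^{i\hbar_e}uv$. With ${\rm Re}\,X=(X+X^\dagger)/2$, define

$$
U(x,\alpha)=e^{-i\kappa_2{\rm Re}(e^{ix}v)}\,e^{-i\kappa_1{\rm Re}(e^{i(x+\alpha)}u)}. \tag{1}
$$

At the main quantum resonance the one-period propagator is

$$
e^{-2\pi i(\hat m+\beta)^2}e^{i\hbar_e(\hat m+\beta)^2/2}e^{-i\kappa_2\cos(q+x)}e^{-i\hbar_e(\hat m+\beta)^2/2}e^{-i\kappa_1\cos(q+x+\alpha)} .
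$$

Up to a constant phase, this equals $e^{-4\pi i\beta\hat m}U(x+\hbar_e\beta,\alpha-\hbar_e\beta)$.

For $\hbar_e=2\pi M/N$ with coprime $M$ and $N\ge2$, let $\bar U$ be the restriction of $U$ to $N$-periodic momentum sequences. A Bloch phase $\phi$ enters through $x\to x-\phi/N$. Since $\det\bar U=1$, the eigenvalues $e^{i\theta_n}$ have a unique labeling with

$$
\theta_1\le\dots\le\theta_N\le\theta_1+2\pi,\qquad \sum_n\theta_n=0 .
$$

Band $n$ is *isolated* if $e^{i\theta_n}$ is a simple eigenvalue for all $(x,\alpha)$. Its projector $\bar P_n$ then has the Chern number of Ref. [2],

$$
C_n=\frac{i}{2\pi}\int_0^{2\pi}\!d\phi\int_0^{2\pi}\!d\alpha\;{\rm tr}\,\bar P_n[\partial_\phi\bar P_n,\partial_\alpha\bar P_n]. \tag{2}
$$

We first evaluate Eq. (2) for $N=3$. Let $\zeta=e^{2\pi i/3}$, and let $\mathbb Z[\zeta]$ be the triangular lattice of points $\lambda=k+l\zeta$ with integer $k,l$. Put $\chi(\lambda)=\zeta^{k+l}$ and

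$$
S(\kappa)=\sum_{\lambda\in\mathbb Z[\zeta],\ |\lambda|<3\kappa/4\pi}\chi(\lambda). \tag{3}
$$

A lattice point with $|\lambda|^2=k^2-kl+l^2$ divisible by 3 contributes $1$ to this sum. Every other point contributes $-1/2$, after pairing $\lambda$ with $-\lambda$.

**Result 1.** *Let $\hbar_e=2\pi M/3$, and set $\eta=\pm1$ for $M\equiv\pm1\pmod 3$. All three bands are isolated if and only if neither $\kappa_1$ nor $\kappa_2$ has the form*

$$
\kappa_c=\frac{4\pi}{3}\sqrt{k^2-kl+l^2},\qquad k,l\in\mathbb Z. \tag{4}
$$

*In that case*

$$
(C_1,C_2,C_3)=\eta\,S(\kappa_1)\,S(\kappa_2)\,(-1,\,2,\,-1). \tag{5}
$$

The mechanism is simple. Two bands can touch only where one of the kicks acts as a multiple of the identity, and this happens on a triangular lattice of complex kick amplitudes. Each pair of enclosed lattice points contributes one cyclically permuted copy of the weak-kick Chern numbers. Appendix B gives the proof. The first phases are listed below.

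| $k^2-kl+l^2$ | 0 | 1 | 3 | 4 | 7 | 9 | 12 | 13 | 16 | 19 |
|---|---|---|---|---|---|---|---|---|---|---|
| $\kappa_c$ | 0 | 4.19 | 7.26 | 8.38 | 11.08 | 12.57 | 14.51 | 15.10 | 16.76 | 18.26 |
| $S$ just above $\kappa_c$ | 1 | −2 | 4 | 1 | −5 | 1 | 7 | 1 | −2 | −8 |

The first three transitions agree with the values 4.20, 7.25 and 8.40 (each $\pm0.05$) found numerically in Ref. [4]. For $M=1$ and $(\kappa_1,\kappa_2)=(2,2),(6,6),(8,8),(1,5)$, Eq. (5) gives $C_1=-1,-4,-16,2$, as tabulated in Ref. [5]. The apparent geometric growth stops there: for equal strengths the next phase has $C_1=-1$ again.

For equal strengths $\kappa$ we have $|C_1|=S(\kappa)^2$, and Appendix C shows that

$$
\lim_{K\to\infty}\frac1K\int_1^K\frac{|C_1(\kappa)|}{\kappa}\,d\kappa=\frac{243}{16\pi^3}\sum_{\nu\ge1,\ 3\nmid\nu}\frac{d(\nu)^2}{\nu^{3/2}}, \tag{6}
$$

where $6d(\nu)$ is the number of lattice points with $|\lambda|^2=\nu$. The quantized momentum is therefore unbounded, and it grows linearly in $\kappa$ on average. It never exceeds $O(\kappa^{4/3})$. The bound $O(\kappa^{1+h})$ for all $h>0$ is equivalent to the conjectured bound in the Gauss circle problem for the triangular lattice.

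We now turn to the dynamics. Let $\alpha$ advance by $\delta$ and $x$ by $b_0$ in each period. Using $e^{it\hat m}U(x,\alpha)e^{-it\hat m}=U(x+t,\alpha)$, the propagator for $s$ periods becomes $e^{-4\pi i\beta s\hat m}W_s$ up to a phase, where

$$
W_s(z)=U(z+(s-1)\omega)\cdots U(z+\omega)\,U(z),\qquad \omega=(b,\delta),\quad b=b_0+4\pi\beta . \tag{7}
$$

Here $z=(x,\alpha)$ is the starting point, including the shifts by $\hbar_e\beta$. The prefactor does not affect the momentum distribution. A nonzero quasi-momentum thus acts as a drift of the kicking lattices.

Put $\varepsilon=|b|+|\delta|$. Below, $L$, $c$ and $\varepsilon_0$ are positive constants that depend only on $\hbar_e,\kappa_1,\kappa_2$ and the chosen spectral projector $P$. For $\varepsilon\le\varepsilon_0$, Appendix A constructs a projector $P_*$ with $\|P_*-P\|\le L\varepsilon$. It describes the band as dressed by the slow drive.

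**Result 2.** *Let $\hbar_e=2\pi M/N$, and let $P$ project onto an isolated band with Chern number $C$. Take $\delta=2\pi/s_f$ with integer $s_f$, and $\varepsilon\le\varepsilon_0$.*

*(a) For a Wannier state of $P_*$, the change of mean momentum in one cycle obeys*

$$
\big|\Delta\langle p_e\rangle+2\pi MC\big|\le Ls_f^2\,e^{-c/\varepsilon}. \tag{8}
$$

*For a Wannier state of $P$, add $L(\varepsilon+s_f\varepsilon^2)$ to the bound.*

*(b) If $b=2\pi\ell/s_f$ with an integer $\ell\ge1$, there is a real $\gamma_0$ such that, for any number $n_c$ of cycles,*

$$
\big\|\big(W_{n_cs_f}-e^{in_c\gamma_0}u^{-n_cNC}\big)P_*\big\|\le L\,n_c\,s_f\big(e^{-c\ell}+e^{-cs_f/\ell}\big). \tag{9}
$$

*With $P$ in place of $P_*$, add $L\varepsilon$ to the bound.*

For $b=0$, part (a) is the law of Ref. [2], now with error $O(1/s_f)$ for bare Wannier states and $O(e^{-cs_f})$ for dressed ones. It also shows that a small $\beta$ does not destroy quantization, although the derivation in Ref. [2] fails there. For dressed states, the cycle may even be exponentially long in $1/\varepsilon$.

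Part (b) is stronger. The operator $u^{-NC}$ shifts the momentum by exactly $-2\pi MC$, so the whole wave function is translated without spreading, whatever its shape. The choice $\ell=\lfloor\sqrt{s_f}\rfloor$ gives an error $O(e^{-c\sqrt{s_f}})$ per cycle. For $\hbar_e=2\pi/3$ and equal strengths, Results 1 and 2 together say that every state of band 1 or 3 gains the momentum $2\pi S(\kappa)^2$ per cycle.

For irrational $\hbar_e/2\pi$ there are no Bloch bands, but there can still be gaps. Suppose the union over $\alpha$ of the spectra of $U$ misses two points of the unit circle. Let $P\ne0$ project onto the spectrum in one of the arcs between them. Define

$$
\tau(X)=\int_0^{2\pi}\frac{d\alpha}{2\pi}\langle0|X(x,\alpha)|0\rangle,\qquad \rho=\tau(P),\qquad C=-2\pi i\,\tau\big(P[\partial_xP,\partial_\alpha P]\big). \tag{10}
$$

The number $C$ is an integer and is invariant under smooth deformations of $P$ [7]. The hypothesis holds at weak kicking for $\hbar_e=2\pi/3$. It therefore also holds at all nearby $\hbar_e$, because the spectrum is continuous in $\hbar_e$ [8].

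**Result 3.** *Let $\hbar_e>0$ be arbitrary, let $P$ be as above, and let $\varepsilon\le\varepsilon_0$. Start from $|0\rangle$ with a uniformly random initial $\alpha$, and keep the atoms found in $P_*$. After any number $s$ of periods, their mean momentum has changed by*

$$
\Delta\langle p_e\rangle=-\frac{\hbar_eC}{\rho}\,\frac{s\delta}{2\pi}+O\big(s^2e^{-c/\varepsilon}\big). \tag{11}
$$

*If $P$ is used instead of $P_*$, the error acquires an extra $O(\varepsilon+s\varepsilon^2)$.*

For a single band at rational $\hbar_e/2\pi$ we have $\rho=1/N$, and a full cycle again gives $-2\pi MC$.

Results 2 and 3 build on three lines of earlier work. (i) Iteratively dressed projectors are standard for Hamiltonians [9], and adiabatic methods show that the Hall conductance has no power-law corrections [10]. We adapt the iteration to discrete time, where adiabatic theorems [11] bound the leakage out of a band. (ii) The idea of using a tilt to pump arbitrary states of a band is due to Ke *et al.* [12]. They treated the mean displacement of a Rice–Mele chain semiclassically and observed reduced spreading numerically. Equation (9) controls the full propagator and gives a rate. (iii) Steady quantized currents are known for incommensurate Hamiltonian pumps [13] and for quasi-periodically driven few-level systems [14]. Equation (A4) below is their counterpart for kicked dynamics.

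In summary, the quantized momentum of the three-band rotor is an explicit lattice-point count, and a suitable cycle delivers it to every state of a band. Several limits remain. The closed form applies only to $N=3$, and the drift $b$ must be small. The constants depend on the gaps and are not uniform in $\kappa$, so a larger transfer per cycle need not mean a larger transfer per kick. Our bounds cover exponentially long but finite times.

## Appendix A: Derivation of the Transport Bounds

**Setting.** Let $\mathcal A$ be the norm closure of the polynomials in $e^{i(x+\alpha)}u$, $e^{ix}v$ and their adjoints, viewed as operator-valued functions of $z$. This rotation algebra was introduced for the present model in Ref. [15]. Write $(TX)(z)=X(z+\omega)$.

Every $X\in\mathcal A$ obeys $X(x+t,\alpha)=e^{it\hat m}X(x,\alpha)e^{-it\hat m}$, so $\partial_xX=i[\hat m,X]$. The functional $\tau$ picks out the coefficient of the identity. It is therefore a translation-invariant trace, and it vanishes on derivatives. In the rational case, $\|X\|=\sup_z\|\bar X(z)\|$ and $\tau(X)$ is the torus average of $N^{-1}{\rm tr}\,\bar X$. Since $\partial_x=-N\partial_\phi$, Eqs. (2) and (10) then define the same $C$.

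Let $\|X\|_r$ be the supremum of $\|X(z)\|$ over the strip $|{\rm Im}\,x|,|{\rm Im}\,\alpha|<r$, for $X$ holomorphic there. Cauchy's estimate gives

$$
\|TX-X\|_{r-\sigma}\le(\varepsilon/\sigma)\|X\|_r . \tag{A1}
$$

An isolated band may overlap other bands in quasi-energy. To treat both kinds of gap together, put $g=\theta_n$ for Result 2 and $g=0$ for Result 3. The function $\theta_n$ is real analytic. It has period $2\pi/N$ in both variables, because conjugation by $\bar u$ or $\bar v$ shifts one kick phase by $\pm\hbar_e$. It is thus a function of $e^{iN(x+\alpha)}u^N$ and $e^{iNx}v^N$, and defines a central element of $\mathcal A$.

In both cases a fixed contour $\Gamma$ avoids the spectrum of $e^{-ig}U$, and $P=\Pi(U)$ with

$$
\Pi(Y)=\frac1{2\pi i}\oint_\Gamma(w-e^{-ig}Y)^{-1}dw .
$$

Fix $r$ so small that $g$ and the resolvents of $e^{-ig}U$ on $\Gamma$ are bounded on the strip of width $3r$. By the resolvent identity, $\Pi$ is Lipschitz near $U$ in each norm $\|\cdot\|_{r'}$ with $r'\le3r$, with uniform constants. If $Y$ is unitary for real $z$, then $\Pi(Y)$ is an orthogonal projector commuting with $Y$.

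For nearby projectors $E$ and $F=E+\Delta$ we use Kato's rotation [16],

$$
R(E,F)=[1+\Delta(2E-1)](1-\Delta^2)^{-1/2}.
$$

It satisfies $RER^{-1}=F$, and it is unitary when $E$ and $F$ are orthogonal projectors.

**The dressed band.** We claim that for small $\varepsilon$ there are an orthogonal projector $P_*$ and a unitary $U_*$ in $\mathcal A$ with

$$
U_*P_*U_*^{-1}=TP_*,\qquad\|P_*-P\|_r\le L\varepsilon,\qquad\|U_*-U\|_r\le Le^{-c/\varepsilon}. \tag{A2}
$$

In this appendix a subscript $k$ on $P$ counts iterations. Starting from $P_0=P$, define

$$
\Delta_k=TP_k-P_k,\qquad V_k=R(P_k,TP_k),\qquad P_{k+1}=\Pi(V_k^{-1}U).
$$

Let $r_k=2r-k\sigma$ and $d_k=\|P_{k+1}-P_k\|_{r_k}$. Equation (A1) gives $\|\Delta_0\|_{2r}=O(\varepsilon)$, so $d_0=O(\varepsilon)$. For $k\ge1$ it gives

$$
\|\Delta_k-\Delta_{k-1}\|_{r_k}\le(\varepsilon/\sigma)\,d_{k-1}.
$$

We have $V_k^{-1}=(1-\Delta_k^2)^{-1/2}[1+(2P_k-1)\Delta_k]$, in which $P_k$ appears only multiplied by $\Delta_k$. Hence, as long as the $P_j-P$ and $\Delta_j$ stay below a fixed threshold,

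$$
d_k\le L_1\big(\varepsilon/\sigma+\|\Delta_k\|_{r_k}\big)d_{k-1},
$$

with $L_1$ independent of $k$, $\sigma$ and $\varepsilon$. Choose $\sigma=4L_1\varepsilon$, and suppose $d_j\le2^{-j}d_0$ for all $j<k$. Then

$$
\|P_k-P\|_{r_k}\le2d_0,\qquad\|\Delta_k\|_{r_k}\le\|\Delta_0\|_{2r}+d_0/(2L_1).
$$

Both bounds are $O(\varepsilon)$, uniformly in $k$. For small $\varepsilon$ the threshold is respected and $d_k\le d_{k-1}/2$, which completes the induction.

Stop at $k=\lfloor r/\sigma\rfloor$, where $r_k\ge r$ and $d_k\le Le^{-c/\varepsilon}$. Put $P_*=P_k$, $Y=V_k^{-1}U$, $G=R(P_k,P_{k+1})$ and

$$
U_*=V_k\,G^{-1}YG .
$$

Since $Y$ commutes with $P_{k+1}$, the operator $G^{-1}YG$ commutes with $P_*$. This gives the first relation in Eq. (A2). The last follows from $\|G-1\|_r=O(d_k)$. The projectors $P_*$ and $P$ are joined by a smooth path of unitarily equivalent projectors, so they share the same $\rho$ and $C$.

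**The mean current.** For a smooth unitary $W$ and a projector $E$, let $\mathcal J(W,E)=-i\tau(EW^\dagger\partial_xW)$. The product rule gives

$$
\mathcal J(W'W,E)=\mathcal J(W',WEW^\dagger)+\mathcal J(W,E). \tag{A3}
$$

Let $E_t(z)=P_*(z+t\omega)$ and $K_t=[\dot E_t,E_t]$. Solve $\dot G_t=K_tG_t$ with $G_0=1$, so that $G_tP_*G_t^\dagger=E_t$ [16].

The unitary $Z=G_1^\dagger U_*$ commutes with $P_*$ and equals $U+O(\varepsilon)$. The spectrum of $e^{-ig}Z$ therefore has a gap. It follows that $Z=e^{i\Theta}$ with a smooth self-adjoint $\Theta\in\mathcal A$ commuting with $P_*$. By Duhamel's formula and integration by parts,

$$
\mathcal J(Z,P_*)=\tau(P_*\partial_x\Theta)=-\tau(\Theta\,\partial_xP_*)=0 .
$$

The last step holds because $\Theta$ is block diagonal with respect to $P_*$, while $\partial_xP_*$ is off-diagonal. Next,

$$
\frac{d}{dt}\mathcal J(G_t,P_*)=-i\tau(E_t\partial_xK_t)=i\tau(K_t\partial_xE_t)=i\tau\big(E_t[\partial_xE_t,\dot E_t]\big).
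$$

Insert $\dot E_t=b\,\partial_xE_t+\delta\,\partial_\alpha E_t$. The term with $b$ drops out, and Eqs. (10) and (A3) give the exact identity

$$
\mathcal J(U_*,P_*)=-\frac{C\delta}{2\pi}. \tag{A4}
$$

**Proof of Result 3.** The momentum change, in units of $\hbar_e$, is the bounded operator

$$
D_s=W_s^\dagger\hat mW_s-\hat m=-iW_s^\dagger\partial_xW_s=\sum_{j=0}^{s-1}W_j^\dagger\,T^j(-iU^\dagger\partial_xU)\,W_j .
$$

Define $W_{*s}$ and $D_{*s}$ in the same way from $U_*$. Equation (A2) and Cauchy's estimate give

$$
\|W_s-W_{*s}\|\le Ls\,e^{-c/\varepsilon},\qquad\|D_s-D_{*s}\|\le Ls^2e^{-c/\varepsilon}. \tag{A5}
$$

By Eqs. (A2)–(A4), $\tau(P_*D_{*s})=-Cs\delta/2\pi$. The ensemble of Result 3 has mean momentum change $\hbar_e\tau(P_*D_sP_*)/\rho$, which proves Eq. (11).

For the bare projector, differentiate $W_{*s}P_*W_{*s}^\dagger=T^sP_*$ with respect to $x$. This gives $\|[D_{*s},P_*]\|\le2\|\partial_xP_*\|$. So the off-diagonal blocks of $D_{*s}$ are $O(1)$, while its diagonal blocks are $O(s)$. The off-diagonal blocks of $P-P_*$ are $O(\varepsilon)$. Its diagonal blocks equal those of $(P-P_*)^2$ up to sign, and so are $O(\varepsilon^2)$. Hence

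$$
\big|\tau\big((P-P_*)D_{*s}\big)\big|\le L(\varepsilon+s\varepsilon^2). \tag{A6}
$$

In the rational case, the same bound holds at each $z$ for the trace of the Bloch matrices.

**Proof of Result 2.** Now $\bar P_*$ has rank one. Let $f=-i\,{\rm tr}(\bar P_*\bar U_*^\dagger\partial_x\bar U_*)$. This function is holomorphic and uniformly bounded on the strip of width $r/2$. Its Fourier coefficients therefore obey $|f_{\mathbf k}|\le Le^{-c|\mathbf k|}$, where $|\mathbf k|=|k_1|+|k_2|$. By Eq. (A4), $f_{\mathbf 0}=-NC/s_f$. Equation (A2) gives

$$
{\rm tr}(\bar P_*\bar D_{*s_f})(z)=\sum_{j=0}^{s_f-1}f(z+j\omega). \tag{A7}
$$

(a) A Wannier state weights all $\phi$ equally, so its expectation value is the $x$ average of Eq. (A7). This average keeps only $k_1=0$, and the sum over $j$ then keeps only $k_2\in s_f\mathbb Z$. The result is $-NC+O(s_fe^{-cs_f})$. Since $s_f\ge2\pi/\varepsilon$ and $N\hbar_e=2\pi M$, Eqs. (A5) and (A6) prove part (a).

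(b) The path now closes, because $s_f\omega\in2\pi\mathbb Z^2$. Hence $\bar W_{*s_f}\bar P_*=e^{i\gamma(z)}\bar P_*$ for a locally smooth real function $\gamma$. Differentiating this relation shows that $\partial_x\gamma$ equals Eq. (A7).

The sum over $j$ keeps the modes with $k_1\ell+k_2\in s_f\mathbb Z$. For a nonzero such mode there are two cases. If $k_1\ell+k_2=0$, then $|\mathbf k|\ge\ell$. Otherwise $|\mathbf k|\ge s_f/\ell$. Therefore

$$
|\partial_x\gamma+NC|\le Ls_f\big(e^{-c\ell}+e^{-cs_f/\ell}\big).
$$

Integrating along $x-\phi/N$ for $0\le\phi\le2\pi$ gives $\gamma=\gamma_0+C\phi$, up to an error of the same size. Multiplying each Bloch wave by $e^{iC\phi}$ is precisely the action of $u^{-NC}$. Together with Eq. (A5), this proves Eq. (9) for $n_c=1$.

Since $W_{n_cs_f}=(W_{s_f})^{n_c}$ and $u^N$ commutes with $\mathcal A$, the errors of successive cycles at most add. Replacing $P_*$ by $P$ costs at most $2\|P-P_*\|$.

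## Appendix B: Calculation of the Chern Numbers

Let $N=3$ and $\tilde v=(-1)^M\bar v$. Then $\bar u^3=\tilde v^3=1$, and there is a basis $e_j$, with $j$ taken modulo 3, in which

$$
\bar ue_j=\zeta^je_j,\qquad\tilde ve_j=e_{j-M}.
$$

Write $\bar U=B(a_2)A(a_1)$, where $A(a)=e^{-i{\rm Re}(a\bar u)}$ is diagonal and $B(a)=e^{-i{\rm Re}(a\tilde v)}$ is circulant. The complex amplitudes are $a_i=\kappa_ie^{iy_i}$, with $y_1=x+\alpha$ and $y_2=x+\pi M$. Changing variables in Eq. (10) gives

$$
3C_n=\int_{|a_1|=\kappa_1,\ |a_2|=\kappa_2}\mathcal F_n,\qquad\mathcal F_n=\frac{i}{2\pi}{\rm tr}\,(\bar P_n\,d\bar P_n\wedge d\bar P_n), \tag{B1}
$$

where the torus is oriented by $dy_1\wedge dy_2$.

**Where a kick is scalar.** Put $a=(4\pi/3)(k+l\zeta)$ with real $k,l$. The eigenvalues of $A(a)$ are $e^{-i{\rm Re}(a\zeta^j)}$, and

$$
{\rm Re}[a(1-\zeta)]=2\pi k,\qquad{\rm Re}[a(1-\zeta^2)]=2\pi(k-l).
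$$

So $A(a)$ is scalar exactly when $k$ and $l$ are integers. Its value is then $e^{-2\pi i(2k-l)/3}=\zeta^{k+l}$. The same holds for $B$, since $\tilde v$ and $\bar u$ have the same spectrum. Thus, for $\lambda,\mu\in\mathbb Z[\zeta]$,

$$
\bar U\big(a_1+\tfrac{4\pi}3\lambda,\ a_2+\tfrac{4\pi}3\mu\big)=\chi(\lambda)\chi(\mu)\,\bar U(a_1,a_2). \tag{B2}
$$

**Where bands touch.** Suppose $BA$ has a double eigenvalue $w$. Then $Q=A-wB^{-1}=B^{-1}(BA-w)$ has rank at most one. Its off-diagonal entries are circulant: $Q_{j,j+1}=h_+$ and $Q_{j,j-1}=h_-$ for all $j$. The vanishing of its $2\times2$ minors gives

$$
Q_{jj}h_+=h_-^2,\qquad Q_{jj}h_-=h_+^2 .
$$

If $h_+=h_-=0$, then $B$ is scalar. Otherwise $Q_{jj}$ does not depend on $j$, and $A$ is scalar.

Conversely, suppose one circle in Eq. (B1) passes through a point of $\frac{4\pi}3\mathbb Z[\zeta]$. That kick is scalar there, and the other kick has a double eigenvalue when its amplitude is real. This proves the criterion (4).

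**Reduction to small loops.** Let $\mathcal X=\mathbb C\setminus\frac{4\pi}3\mathbb Z[\zeta]$. The spectrum is simple on $\mathcal X\times\mathcal X$, so $\mathcal F_n$ is a smooth closed form there. Apply Stokes' theorem to the product of the first disc, with small discs around its lattice points removed, and the second circle. Then do the same in the second factor. This turns Eq. (B1) into a sum of integrals over products of two small counterclockwise loops, one for each enclosed pair $(\lambda,\mu)$.

Multiplying $\bar U$ by $\zeta$ changes its ordered eigenphases to

$$
(\theta_3-4\pi/3,\ \ \theta_1+2\pi/3,\ \ \theta_2+2\pi/3).
$$

By Eq. (B2), a pair with $\chi(\lambda)\chi(\mu)=\zeta^k$ therefore contributes to band $n$ what the pair $(0,0)$ contributes to band $n-k$ (modulo 3).

**The loops around the origin.** Scale both amplitudes by $t\to0$. Then $i(\bar U-1)/t$ tends uniformly to the Harper matrix

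$$
H={\rm Re}(a_1\bar u)+{\rm Re}(a_2\tilde v).
$$

The minor argument above shows that $H$ has simple spectrum whenever $a_1a_2\ne0$. So bands 1, 2 and 3 have the Chern numbers of the top, middle and bottom levels of $H$, and we may take $|a_2|\ll|a_1|$. These numbers are classical [17], but we compute them to fix the sign.

As $y_1$ increases by $2\pi$, the top level passes three times from some $e_j$ to $e_{j-1}$. At each passage the coupling is $\langle e_{j-1}|H|e_j\rangle=\frac12|a_2|e^{i\eta y_2}$. As $|a_2/a_1|\to0$, the top projector becomes uniformly close to the projector onto

$$
|\psi\rangle=\cos\vartheta\;e_j+e^{i\eta y_2}\sin\vartheta\;e_{j-1},
$$

where $\vartheta(y_1)$ rises smoothly from $0$ to $\pi/2$ across the passage. Projectors at distance less than 1 have equal Chern numbers. The curvature of this family is

$$
\partial_{y_1}\big(i\langle\psi|\partial_{y_2}\psi\rangle\big)=-\eta\,\partial_{y_1}\sin^2\vartheta,
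$$

so each passage contributes $-\eta$. The top level thus has $\int\mathcal F=-3\eta$.

The shift $(y_1,y_2)\to(y_1+\pi,y_2+\pi)$ reverses the sign of $H$, so the bottom level has the same value. The three values sum to zero. The pair $(0,0)$ therefore contributes $3\eta(-1,2,-1)_n=6\eta\,{\rm Re}\,\zeta^{n-2}$ to band $n$.

Summing over all enclosed pairs gives

$$
3C_n=6\eta\,{\rm Re}\Big[\zeta^{n-2}\sum_{\lambda,\mu}\overline{\chi(\lambda)\chi(\mu)}\Big]=6\eta\,S(\kappa_1)S(\kappa_2)\,{\rm Re}\,\zeta^{n-2},
$$

because $S$ is real. This is Eq. (5).

## Appendix C: Growth with the Kick Strength

Let

$$
\mathcal E(t)=\#\{\lambda\in\mathbb Z[\zeta]:|\lambda|<t\}-\frac{2\pi t^2}{\sqrt3}
$$

be the error term of the circle problem for the triangular lattice. The points with $\chi=1$ form the sublattice $(1-\zeta)\mathbb Z[\zeta]$, a rotated copy of the lattice enlarged by $\sqrt3$. The remaining points split equally between $\chi=\zeta$ and $\chi=\zeta^2$. The area terms cancel, leaving

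$$
S(4\pi t/3)=\tfrac12\big[3\mathcal E(t/\sqrt3)-\mathcal E(t)\big]. \tag{C1}
$$

Iterating this relation and using the elementary bound $\mathcal E(t)=O(t)$ gives the inverse,

$$
\mathcal E(t)=2\sum_{k\ge1}3^{-k}\,S\big(3^{k/2}\,4\pi t/3\big).
$$

For $0<h<2$, it follows that $S(\kappa)=O(\kappa^h)$ if and only if $\mathcal E(t)=O(t^h)$. The classical bound $\mathcal E(t)=O(t^{2/3})$ [18] gives $|C_1|=O(\kappa^{4/3})$ for equal strengths. The conjectured bound $\mathcal E(t)=O(t^{1/2+h})$ for all $h>0$ is equivalent to $|C_1|=O(\kappa^{1+h})$ for all $h>0$.

For the average we use Bleher's theorem [19], applied to an ellipse. For a planar lattice with cell area $A_0$ and dual lattice $\Lambda^*$, it states that $\mathcal E(t)/\sqrt t$ is almost periodic in the mean-square (Besicovitch) sense, with Fourier series

$$
\frac1{\pi A_0}\sum_{\xi\in\Lambda^*\setminus\{0\}}|\xi|^{-3/2}\cos\big(2\pi|\xi|t-3\pi/4\big).
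$$

Here $A_0=\sqrt3/2$, and $|\xi|^2=4\nu/3$ occurs $6d(\nu)$ times. Insert this series into Eq. (C1). Because $d(3\nu)=d(\nu)$, the terms with $3\mid\nu$ cancel. With $t=3\kappa/4\pi$ we obtain the Fourier series

$$
\frac{S(\kappa)}{\sqrt\kappa}\sim\sqrt{\frac{243}{8\pi^3}}\;\sum_{3\nmid\nu}\frac{d(\nu)}{\nu^{3/4}}\cos\big(\sqrt\nu\,\kappa-3\pi/4\big).
$$

Parseval's identity then gives Eq. (6).

## References

[1] D. J. Thouless, Phys. Rev. B **27**, 6083 (1983).

[2] D. Y. H. Ho and J. Gong, Phys. Rev. Lett. **109**, 010601 (2012); arXiv:1206.4756.

[3] G. Benenti, G. Casati, J. Gong, and Z. Zou, arXiv:2604.12316.

[4] H. Wang, D. Y. H. Ho, W. Lawton, J. Wang, and J. Gong, Phys. Rev. E **88**, 052920 (2013).

[5] I. Dana, arXiv:1701.05057.

[6] T.-S. Xiong, J. Gong, and J.-H. An, arXiv:1601.04437; L. Zhou and J. Gong, arXiv:1804.06407.

[7] A. Connes, C. R. Acad. Sci. Paris A **290**, 599 (1980); J. Bellissard, A. van Elst, and H. Schulz-Baldes, J. Math. Phys. **35**, 5373 (1994).

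[8] G. A. Elliott, C. R. Math. Rep. Acad. Sci. Canada **4**, 255 (1982).

[9] M. V. Berry, Proc. R. Soc. London A **414**, 31 (1987); A. Joye and C.-E. Pfister, J. Math. Phys. **34**, 454 (1993); G. Nenciu, Commun. Math. Phys. **152**, 479 (1993).

[10] M. Klein and R. Seiler, Commun. Math. Phys. **128**, 141 (1990); S. Bachmann, W. De Roeck, M. Fraas, and M. Lange, arXiv:2006.13301.

[11] A. Dranov, J. Kellendonk, and R. Seiler, J. Math. Phys. **39**, 1340 (1998); D. An, P. C. S. Costa, and D. W. Berry, arXiv:2509.00171.

[12] Y. Ke, S. Hu, B. Zhu, J. Gong, Y. Kivshar, and C. Lee, arXiv:2005.01227.

[13] P. Marra and M. Nitta, arXiv:2001.11022.

[14] P. J. D. Crowley, I. Martin, and A. Chandran, arXiv:1808.07884.

[15] W. Lawton, A. S. Mouritzen, J. Wang, and J. Gong, arXiv:0807.4276.

[16] T. Kato, *Perturbation Theory for Linear Operators* (Springer, 1976), Secs. I.4.6 and II.4.2.

[17] D. J. Thouless, M. Kohmoto, M. P. Nightingale, and M. den Nijs, Phys. Rev. Lett. **49**, 405 (1982).

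[18] M. N. Huxley, *Area, Lattice Points, and Exponential Sums* (Oxford University Press, 1996).

[19] P. M. Bleher, Duke Math. J. **67**, 461 (1992).
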